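# A Direct Proof of Adequacy for Soft Concurrent Constraint Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soft Concurrent Constraint Programming (Soft-CCP) lets agents tell and ask constraints that carry preferences from a c-semiring. Pimentel, Olarte and Nigam encoded this language in linear logic with subexponentials. Their adequacy theorem says that a process outputs a constraint exactly when a corresponding sequent is provable. Their argument uses focusing for the logic SELL, and a separate analysis for SELLS, the variant needed for non-idempotent c-semirings. We prove the theorem for both logics at once. Any cut-free proof can be executed as it stands, by running the left premise of each branching rule before the right one and stopping at promotions. This takes one induction and needs no focusing, permutation of rules or normal form for constraints. A short proof of cut-elimination for both logics makes the paper self-contained.

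**Keywords:** Concurrent Constraint Programming, Subexponentials, Soft Constraints, Adequacy

## 1 Introduction

A logical reading of a programming language turns questions about runs into questions about proofs. For concurrent constraint programming (CCP) (Saraswat et al. 1991), Fages et al. (2001) gave such a reading in linear logic. Pimentel et al. (2014), henceforth PON, extended it to constraints with preferences (Bistarelli et al. 2006) by using the preferences as labels of subexponentials. Their main result, Theorem 2, states that a process $P$ outputs $c$ if and only if $c\otimes\top$ is provable from the encoding of $P$, the axioms and the process definitions.

The difficult direction goes from proofs to runs. Read from the root, a proof may open an ask before its guard is entailed. It may also distribute the processes over several branches, and it may name a variable that the store keeps hidden. The usual remedy is to reorganize the proof by focusing (Andreoli 1992).

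We leave the proof as it is, relying on two observations.

1. A provable sequent $\Gamma\longrightarrow G$ can be read as a promise: a configuration that provides $\Gamma$ and other resources $\Theta$ can evolve into one that provides $G$ and still provides $\Theta$. Such promises compose, so the premises of a rule can be run one after the other.
2. The promotion of a constraint has only constraints and axioms in its context. Its conclusion is therefore already an entailment, and the induction can stop there. No preference is ever computed, so idempotency plays no role.

**Organization.** Section 2 recalls the language. Section 3 presents the logics and the encoding, and states cut-elimination (Theorem 1) and adequacy (Theorem 2). Section 4 formulates the invariant behind our proof and illustrates it. Section 5 discusses related work. Appendix A proves adequacy and Appendix B proves cut-elimination. No result of PON is assumed.

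## 2 Concurrent Constraint Programming

### 2.1 The language of processes

The language is parametric in a set of constraints $c,s,\dots$ with a unit $\mathbf 1$, conjunction $\otimes$, hiding $\exists$ and entailment $\vdash$. These are fixed in Section 3.2. We write $s\equiv s'$ for mutual entailment. Processes are

$$P,Q::=\mathbf{tell}(c)\ \mid\ \sum_{i\in I}\mathbf{ask}\ c_i\ \mathbf{then}\ P_i\ \mid\ P\parallel Q\ \mid\ (\mathbf{local}\ x)P\ \mid\ p(\bar t),$$

where $I$ is finite and non-empty. A set $\Psi$ gives each process name one definition $p(\bar x)\triangleq Q$, with $fv(Q)\subseteq\bar x$. We allow terms as arguments of calls. This does not change the runs of programs that use only variables as arguments.

A *configuration* $(X;M;s)$ consists of a finite set of local variables, a multiset of processes and a store. Parallel composition at top level is identified with multiset union. Configurations are taken up to $\equiv$ on stores and structural congruence on processes, that is, renaming of bound variables and associativity and commutativity of $\parallel$. The transitions are:

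$$\begin{array}{lll}
\text{Tell} & (X;\mathbf{tell}(c),M;s)\rightsquigarrow(X;M;s\otimes c)\\
\text{Sum} & (X;\sum_{i\in I}\mathbf{ask}\ c_i\ \mathbf{then}\ P_i,\,M;s)\rightsquigarrow(X;P_j,M;s) & \text{if } j\in I,\ s\vdash c_j\\
\text{Local} & (X;(\mathbf{local}\ x)P,M;s)\rightsquigarrow(X\cup\{x\};P,M;s) & \text{if } x\notin X\cup fv(M,s)\\
\text{Call} & (X;p(\bar t),M;s)\rightsquigarrow(X;Q[\bar t/\bar x],M;s) & \text{if } p(\bar x)\triangleq Q
\end{array}$$

(Figure 1 of PON omits $M$ on the right of Sum, an evident misprint.)

**Definition 1 (Outputs).** We write $P\Downarrow c$ if $(\emptyset;P;\mathbf 1)\rightsquigarrow^*(X;M;s)$ for some configuration with $\exists X.s\vdash c$.

### 2.2 Preferences

Preferences range over a c-semiring $\mathcal A$ (Bistarelli et al. 1997). We need only that $\mathcal A$ is partially ordered and has a commutative, associative and monotone product $\times$ whose unit $\top_{\mathcal A}$ is the greatest element. In particular $a\times b\le a$. The fuzzy c-semiring, $[0,1]$ with $\min$, is idempotent. The probabilistic one, $[0,1]$ with multiplication, is not.

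## 3 Soft-CCP in Linear Logic with Subexponentials

### 3.1 The systems SELL and SELLS

Both systems have the initial rule $F\longrightarrow F$ and the usual rules of intuitionistic linear logic for $\otimes,\mathbf 1,\top,\multimap,\&,\exists,\forall$. They also have a connective $!^a$ for each label $a$ of a preordered set (Danos et al. 1993). A formula $!^aF$ on the left may be weakened and contracted when $a$ lies in a fixed upward closed set $U$. Dereliction and promotion are

$$\frac{\Gamma,F\longrightarrow G}{\Gamma,!^aF\longrightarrow G}
\qquad\qquad
\frac{!^{a_1}F_1,\dots,!^{a_n}F_n\longrightarrow F}{!^{a_1}F_1,\dots,!^{a_n}F_n\longrightarrow\ !^aF}\quad\text{if } a\triangleleft a_1,\dots,a_n .$$

In SELL the side condition means $a\le a_i$ for all $i$. In SELLS the labels carry a product as in Section 2.2, and it means $a\le a_1\times\dots\times a_n$. In both systems, for multisets of labels $m,m'$:

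- **(P1)** $a\triangleleft a$.
- **(P2)** If $a\triangleleft m$, then $a\le b$ for every $b$ in $m$.
- **(P3)** If $a\triangleleft m$ and $b\triangleleft a,m'$, then $b\triangleleft m,m'$.

For SELL these follow from reflexivity and transitivity. For SELLS, (P2) holds because a product lies below its factors, and (P3) holds by monotonicity. We use nothing else about promotion. From now on, *provable* refers to either system, fixed throughout.

Substituting a term for a free variable preserves cut-free proofs and their height. In particular, eigenvariables can be renamed at will.

**Theorem 1 (Cut-elimination).** *If $\Gamma\longrightarrow F$ and $\Theta,F\longrightarrow G$ have cut-free proofs, then so does $\Gamma,\Theta\longrightarrow G$.*

The proof is in Appendix B. We may thus use cut when building proofs and exclude it when analyzing them.

### 3.2 Soft constraint systems

Every $a\in\mathcal A$ is a label in $U$. With $A,A_i$ atomic, the constraints are

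$$c::=\mathbf 1\ \mid\ c\otimes c\ \mid\ \exists x.c\ \mid\ !^aA\ \mid\ !^a(!^aA_1\otimes\dots\otimes\,!^aA_n)\qquad(a\in\mathcal A).$$

Let $\Delta$ be a finite set of closed *axioms* $!^{\top_{\mathcal A}}\forall\bar x.(c\multimap c')$. Then $s\vdash c$ means that $\Delta,s\longrightarrow c$ is provable.

**Lemma 1 (Entailment).** *Constraints can be weakened and contracted on the left. Moreover:*

1. *$\vdash$ is a preorder, $s\vdash\mathbf 1$, and $s\vdash c\otimes c'$ iff $s\vdash c$ and $s\vdash c'$.*
2. *$c[t/y]\vdash\exists y.c$, and $s\vdash c$ implies $\exists y.s\vdash\exists y.c$.*
3. *If $y\notin fv(c)$, then $s\vdash c$ implies $\exists y.s\vdash c$, and $\exists y.(s\otimes c)\equiv(\exists y.s)\otimes c$.*

*Proof.* The sequents $c\longrightarrow\mathbf 1$ and $c\longrightarrow c\otimes c$ are provable by induction on $c$. A banged constraint has its label in $U$, and the other cases use the left and right rules of the main connective. Cutting with these sequents gives weakening and contraction. The three items then follow from cut, the rules for $\mathbf 1,\otimes,\exists$, and the structural rules on $\Delta$. ∎

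### 3.3 Processes as formulas

Add three labels $\mathfrak p,\mathfrak d,\mathfrak u$, incomparable with one another and with $\mathcal A$. Of these, only $\mathfrak u$ is in $U$.

To make the product total, PON also add a new least label and a new greatest label. The greatest is the unit and lies in $U$. The least is absorbing, and is the product of any two labels from different sets among $\mathcal A,\{\mathfrak p\},\{\mathfrak d\},\{\mathfrak u\}$. The square of $\mathfrak p$, $\mathfrak d$ or $\mathfrak u$ may be taken to be that label or the least one. In either case the product keeps the properties of Section 2.2. These two extra labels occur in no formula below. Entailment is unaffected by the extension, since a cut-free proof mentions only the labels of its conclusion.

**Definition 2 (Encoding).**

$$\begin{array}{ll}
[\![\mathbf{tell}(c)]\!]=\ !^{\mathfrak p}c &
[\![\sum_{i\in I}\mathbf{ask}\ c_i\ \mathbf{then}\ P_i]\!]=\ !^{\mathfrak p}\,\&_{i\in I}\,(c_i\multimap[\![P_i]\!])\\[2pt]
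[\![(\mathbf{local}\ x)P]\!]=\ !^{\mathfrak p}\exists x.[\![P]\!] &
[\![P\parallel Q]\!]=[\![P]\!]\otimes[\![Q]\!]\\[2pt]
[\![p(\bar t)]\!]=\ !^{\mathfrak d}p(\bar t) &
[\![p(\bar x)\triangleq Q]\!]=\ !^{\mathfrak u}\forall\bar x.(!^{\mathfrak d}p(\bar x)\multimap[\![Q]\!])
\end{array}$$

We write $T$ for the context $\Delta,[\![\Psi]\!]$, whose formulas are all closed.

**Theorem 2 (Adequacy).** *In SELL and in SELLS, for every c-semiring, axioms $\Delta$, definitions $\Psi$, process $P$ and constraint $c$,*

$$P\Downarrow c\quad\text{iff}\quad\Delta,[\![\Psi]\!],[\![P]\!]\longrightarrow c\otimes\top\ \text{ is provable.}$$

The proof is in Appendix A. The next section states its central lemma.

## 4 Computing with Proofs

### 4.1 Formulas as requirements

We distinguish three kinds of formulas.

- **Constraints.**
- **Agents**, each of which *stands for* a process. The formula $[\![P]\!]$ stands for $P$ when $P$ is not a parallel composition. The formula $\exists x.[\![P]\!]$ stands for $(\mathbf{local}\ x)P$. For non-empty $J$, the formula $\&_{j\in J}(c_j\multimap[\![P_j]\!])$ stands for any sum that has these asks among its branches.
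- **Passive formulas.** These are $\top$, the atoms, the members of $T$, and whatever results from a member of $T$ by removing the outer bang and instantiating zero or more leading quantifiers.

A context is *admissible* if each of its members is such a formula or a tensor product of them. A *goal* is a formula of the grammar

$$G::=c\ \mid\ \top\ \mid\ !^{\mathfrak d}p(\bar t)\ \mid\ G\otimes G .$$

**Definition 3 (Satisfaction).** Let $\Gamma$ be admissible, and split each $F\otimes H$ in it into $F,H$ for as long as possible. We write $(X;M;s)\models\Gamma$ if, in the resulting context,

- $s$ entails every constraint, and
- the occurrences of agents can be assigned distinct members of $M$ for which they stand.

Passive formulas require nothing, and $M$ may contain unassigned processes. By Lemma 1(1), a constraint $c$ requires exactly $s\vdash c$, even if it is a tensor. Satisfaction survives deleting formulas from $\Gamma$ and strengthening the store.

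**Definition 4.** We write $\Gamma\Rrightarrow\Gamma'$ if, for every $\gamma\models\Gamma$ and every finite set $V$ of variables, there is a run $\gamma\rightsquigarrow^*\gamma'$ such that $\gamma'\models\Gamma'$ and the local variables created by the run lie outside $V$.

This relation is reflexive and transitive.

**Lemma 2 (Execution).** *Let $\Gamma$ be admissible and let $G$ be a goal. If $\Gamma\longrightarrow G$ is provable, then $\Gamma,\Theta\Rrightarrow G,\Theta$ for every admissible $\Theta$.*

We call $\Theta$ the *frame*. It holds the resources that belong to other branches of the proof.

### 4.2 An example

Consider the probabilistic c-semiring in SELLS. Let $g=\ !^{0.14}(!^{0.14}A\,\otimes\,!^{0.14}B)$ and

$$P=\mathbf{tell}(!^{0.7}A)\parallel\mathbf{tell}(!^{0.2}B)\parallel\mathbf{ask}\ g\ \mathbf{then}\ \mathbf{tell}(c).$$

A proof of $[\![P]\!]\longrightarrow c\otimes\top$ may decompose the ask first, although the ask is blocked:

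$$\frac{!^{\mathfrak p}!^{0.7}A,\ !^{\mathfrak p}!^{0.2}B\longrightarrow g\qquad\qquad !^{\mathfrak p}c\longrightarrow c\otimes\top}{!^{\mathfrak p}!^{0.7}A,\ !^{\mathfrak p}!^{0.2}B,\ g\multimap\ !^{\mathfrak p}c\longrightarrow c\otimes\top}$$

We put the ask in the frame and run the left premise. Its two derelictions perform the two tells. They lead to the promotion with conclusion $!^{0.7}A,\,!^{0.2}B\longrightarrow g$, which says that the store now entails $g$. The ask then fires, and the right premise tells $c$.

## 5 Concluding Remarks

Adequacy of the encoding needs only properties (P1)–(P3) of promotion and the separation of $\mathfrak p,\mathfrak d,\mathfrak u$ from the preferences. One argument therefore covers idempotent and non-idempotent c-semirings.

**Related Work.** The language, the encoding, the system SELLS and the statements of both theorems are due to PON. Cut-elimination for subexponentials goes back to Danos et al. (1993).

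For SELL, PON outline a proof of adequacy that relies on completeness of focusing and on the method of Nigam et al. (2013). For SELLS they give two lemmas, meant to show that processes and definitions do not contribute to proofs of constraints. The first does not hold as printed. It asserts that $\Delta,[\![Q]\!]\longrightarrow c$ is unprovable for every process $Q$, but for $Q=\mathbf{tell}(c)$ this sequent follows by weakening and dereliction. Our proof needs such a separation only at promotions, where (P2) gives it at once.

Olarte et al. (2015) later developed a focused system for an extension of SELLS. The focusing approach is pursued further by Olarte and Pimentel (2017) and surveyed by Pimentel et al. (2021). It aims also at a step-by-step correspondence between focused derivations and runs. That correspondence is not part of the statement of Theorem 2, and we do not prove it.

The closest antecedent of our method is the work of Fages et al. (2001), to whom we owe the plan of extracting a run by induction on an unfocused proof. They treat CCP and linear CCP, without subexponentials or preferences (see also Haemmerlé 2011). Deng et al. (2012) relate linear logic derivability to a simulation preorder, which is close in spirit to Definition 4. Quantifying over a frame is familiar from separation logic (O'Hearn et al. 2001). What we add is the invariant of Section 4.1 and the treatment of promotions as leaves, which together make the direct induction work for soft constraints.

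The method of Appendix B is standard. It replaces all copies of the cut formula at once, as in Gentzen's mix rule (1935) and the substitution lemma of Bauer and Laurent (2021).

**Future Work.** In spatial and epistemic CCP, processes occur under the modalities, so promotions can no longer be leaves. It would be interesting to know whether a frame indexed by locations gives an equally direct proof there.

## Appendix A Adequacy Theorem

### A.1 From proofs to runs

We first note that a variable unknown to the processes can be hidden throughout a run.

**Lemma 3 (Hiding).** *If $(X;M;s)\rightsquigarrow^*(X';M';s')$ and $y\notin X'\cup fv(M)$, then $(X;M;\exists y.s)\rightsquigarrow^*(X';M';\exists y.s')$.*

*Proof.* The free variables of all processes in the run lie in $X'\cup fv(M)$. So $y$ is free in no told constraint and in no guard. Put $\exists y$ in front of every store, which respects $\equiv$ by Lemma 1(2). Tell and Sum steps remain valid by Lemma 1(3). Local steps remain valid because the store gains no free variable. Call steps do not depend on the store. ∎

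**Proof of Lemma 2.** We use induction on the height of a cut-free proof, for all frames at once. Since $G$ is a goal, the last rule is not $\multimap_R$, $\&_R$ or $\forall_R$. Every premise to which we apply the induction hypothesis has an admissible antecedent and a goal as succedent.

Each transition used below consumes only the process assigned to a formula under discussion, and does not weaken the store. The rest of the context therefore stays satisfied.

*Initial rule, $\mathbf 1_R$ and $\top_R$.* The empty run suffices.

*Promotion.* The empty run suffices here too.

- Suppose $G$ is a constraint. Its label is in $\mathcal A$, so by (P2) all labels of $\Gamma$ are in $\mathcal A$. Thus $\Gamma$ consists of constraints $c_1,\dots,c_n$ and copies of axioms. Applying $\otimes_L$ (or $\mathbf 1_L$ if $n=0$), weakening and contraction to the conclusion gives $c_1\otimes\dots\otimes c_n\vdash G$. So a store that entails every $c_i$ entails $G$.
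- Suppose $G=\ !^{\mathfrak d}p(\bar t)$. By (P2), $\Gamma$ consists of encoded calls. Since $\mathfrak d\notin U$, the premise $\Gamma\longrightarrow p(\bar t)$ can only be proved by derelictions and an initial rule. Hence $\Gamma$ is the single formula $G$.

*Rule $\exists_R$.* Here $G$ is a constraint $\exists y.c$. The induction hypothesis and Lemma 1(2) give $\Gamma,\Theta\Rrightarrow c[t/y],\Theta\Rrightarrow G,\Theta$.

*Rule $\otimes_R$,* with premises $\Gamma_1\longrightarrow G_1$ and $\Gamma_2\longrightarrow G_2$. Apply the induction hypothesis with frame $\Gamma_2,\Theta$ and then with frame $G_1,\Theta$:

$$\Gamma_1,\Gamma_2,\Theta\ \Rrightarrow\ G_1,\Gamma_2,\Theta\ \Rrightarrow\ G_1,G_2,\Theta .$$

The last context has the same requirements as $G_1\otimes G_2,\Theta$.

*Rule $\multimap_L$,* with premises $\Gamma_1\longrightarrow F$ and $\Gamma_2,H\longrightarrow G$. We claim that

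$$\Gamma_1,\,F\multimap H,\,\Gamma_2,\Theta\ \Rrightarrow\ F,\,F\multimap H,\,\Gamma_2,\Theta\ \Rrightarrow\ H,\Gamma_2,\Theta\ \Rrightarrow\ G,\Theta .$$

There are three possibilities for $F\multimap H$. In each, $F$ is a goal and $H$ is admissible, so the first and last links are the induction hypothesis. The middle link is obtained as follows.

- If $F\multimap H$ is an instance of an axiom, then $F\vdash H$ and no step is needed.
- If it is an instance of a definition, then $F$ is assigned a call. One Call step replaces this call by the process that $H$ encodes.
- If it is an agent, it is assigned a sum with a branch $\mathbf{ask}\ F\ \mathbf{then}\ Q$, where $H=[\![Q]\!]$. The store entails $F$, so one Sum step replaces the sum by $Q$.

*Rule $\exists_L$,* with conclusion $\Gamma_0,\exists y.F\longrightarrow G$ and premise $\Gamma_0,F\longrightarrow G$. Let $(X;M;s)\models\Gamma_0,\exists y.F,\Theta$ and let $V$ be given. Rename the eigenvariable so that $y\notin V\cup X\cup fv(M,s,\Theta,G)$.

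- If $F=[\![Q]\!]$, one Local step creating $y$ reaches a configuration that satisfies $\Gamma_0,F,\Theta$. Continue by the induction hypothesis.
- Otherwise $F$ is a constraint and $s\vdash\exists y.F$. We have $(X;M;s\otimes F)\models\Gamma_0,F,\Theta$. The induction hypothesis, applied with $V\cup\{y\}$, gives a run from this configuration to some $(X';M';s')\models G,\Theta$ with $y\notin X'$. By Lemma 1, $\exists y.(s\otimes F)\equiv s\otimes\exists y.F\equiv s$. So Lemma 3 gives
$$(X;M;s)\rightsquigarrow^*(X';M';\exists y.s').$$
The last configuration satisfies $G,\Theta$ by Lemma 1(3), because $y\notin fv(G,\Theta)$.

*Remaining rules.* Each has a single premise $\Gamma'\longrightarrow G$. By the induction hypothesis it is enough to show $\Gamma,\Theta\Rrightarrow\Gamma',\Theta$. Dereliction of $!^{\mathfrak p}c$ is matched by one Tell step. In every other case a configuration satisfying $\Gamma,\Theta$ already satisfies $\Gamma',\Theta$:

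- The rules $\otimes_L$, $\mathbf 1_L$ and weakening add no requirement.
- Contraction copies a constraint or a member of $T$, since no agent has a label in $U$.
- The rule $\forall_L$ turns a passive formula into a passive formula.
- The rule $\&_L$, and dereliction of an encoded sum or local process, yield an agent that stands for the same process.
- Dereliction of a call, of $!^aA$ or of a member of $T$ yields a passive formula.
- Dereliction of $!^a(!^aA_1\otimes\dots\otimes\,!^aA_n)$ yields a constraint that it entails. ∎

**Proof of Theorem 2, right to left.** We have $(\emptyset;P;\mathbf 1)\models T,[\![P]\!]$. Apply Lemma 2 with the empty frame and $V=fv(c)$. It gives a run to some $(X;M;s)$ with $s\vdash c$ and $X\cap fv(c)=\emptyset$. By Lemma 1(3), $\exists X.s\vdash c$. Hence $P\Downarrow c$. ∎

### A.2 From runs to proofs

**Proof of Theorem 2, left to right.** Fix a run from $(\emptyset;P;\mathbf 1)$ to $(X';M';s')$ with $\exists X'.s'\vdash c$, and put $K=(\exists X'.s')\otimes\top$. Going backwards along the run, we show for each of its configurations $(X;M;s)$ that

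$$T,[\![M]\!],s\longrightarrow K\tag{$*$}$$

is provable, where $[\![M]\!]$ lists the encodings of the members of $M$.

By cut and the rules for $\otimes$, tensors and commas are interchangeable on the left. Congruent processes have interderivable encodings, by induction on the congruence, using (P1) under $!^{\mathfrak p}$. Equivalent stores are interderivable from $\Delta$. So the provability of $(*)$ does not depend on the representative of the configuration.

For the last configuration, use $\otimes_R$. Prove $s'\longrightarrow\exists X'.s'$ by $\exists_R$ and the initial rule, and let $\top_R$ absorb the rest. For a transition, we derive $(*)$ for its source from $(*)$ for its target:

- *Tell.* Apply dereliction to obtain $!^{\mathfrak p}c$ from the told constraint $c$.
- *Sum.* Apply $\multimap_L$ with left premise $\Delta,s\longrightarrow c_j$, then $\&_L$ as needed and dereliction. Contract the extra copies of $\Delta$ and $s$, using Lemma 1.
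- *Local.* Apply $\exists_L$ and dereliction. The variable $x$ is not free in the rest of the antecedent, by the side condition of Local. It is not free in $K$, because $x\in X'$.
- *Call.* Apply $\multimap_L$ with left premise $!^{\mathfrak d}p(\bar t)\longrightarrow\ !^{\mathfrak d}p(\bar t)$, then $\forall_L$ and dereliction. Contract the resulting copy of the definition with the one in $T$.

At the first configuration we obtain $T,[\![P]\!],\mathbf 1\longrightarrow K$. The entailment $\exists X'.s'\vdash c$ gives $\Delta,K\longrightarrow c\otimes\top$. Cutting on $K$ and on $\mathbf 1$, and contracting $\Delta$, yields $T,[\![P]\!]\longrightarrow c\otimes\top$. ∎

## Appendix B Cut-elimination for SELL and SELLS

**Proof of Theorem 1.** Let $\pi$ be the given proof of $\Gamma\longrightarrow F$. We use induction on the number of connectives of $F$, with a secondary induction on the height of $\pi$. Eigenvariables are always renamed apart.

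If $\pi$ is an initial rule, there is nothing to prove. If $\pi$ ends in a left or structural rule, apply the secondary hypothesis to the premise that inherits the succedent $F$, and then reapply the rule.

Suppose now that $\pi$ ends in a right rule. Write $F^k$ and $\Gamma^k$ for $k$ copies. We prove the following claim, whose case $k=1$ is the theorem.

> For all $k\ge0$, $\Theta$ and $G$: if $\Theta,F^k\longrightarrow G$ has a cut-free proof $\rho$, then $\Theta,\Gamma^k\longrightarrow G$ has a cut-free proof.

We use induction on the height of $\rho$. Call the $k$ displayed copies of $F$ *marked*. Let $r$ be the last rule of $\rho$. By induction, replace the marked copies in its premises by copies of $\Gamma$. There are four cases.

1. *No marked copy is principal in $r$.* Reapply $r$. Only a promotion with $k>0$ needs a check. In that case $F=\ !^aF'$, so $\pi$ ends in a promotion. Hence $\Gamma$ consists of banged formulas whose labels $m$ satisfy $a\triangleleft m$. Using (P3) $k$ times gives the new side condition.

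2. *The rule $r$ is initial on a marked copy.* Take $\pi$.

3. *The rule $r$ weakens or contracts a marked copy.* Then $F=\ !^aF'$ with $a\in U$, and $\pi$ ends in a promotion. By (P2) and upward closure, all labels of $\Gamma$ are in $U$. Weaken or contract $\Gamma$ instead. (For contraction, both copies in the premise are marked.)

4. *The rule $r$ is the left rule of a marked copy.* If $F=\mathbf 1$, then $\Gamma$ is empty and the transformed premise is the required sequent. Otherwise, cut the premises of $\pi$ against the transformed premises of $r$:
   - for $F_1\otimes F_2$ and $F_1\multimap F_2$, on both $F_1$ and $F_2$;
   - for $F_1\,\&\,F_2$, on the conjunct chosen by $r$;
   - for $!^aF'$, on $F'$;
   - for $\exists x.F'$ and $\forall x.F'$, on $F'[t/x]$, after substituting the witness $t$ for the eigenvariable.

   These cuts are on smaller formulas, so the main induction hypothesis removes them. They supply exactly the one missing copy of $\Gamma$. ∎
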